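\documentclass[leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{Prop}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}
\newtheorem{Cor}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Generic long-range interactions and weak mixing of ground states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that a generic summable interaction on $\Z^d$ has a unique ground state, and that this state is weakly mixing and rigid. Hence it is either a constant configuration or has singular continuous spectrum, as van Enter and Mi\k{e}kisz suspected. The result holds even in spaces that consist of pair interactions only, and it persists when the couplings are weighted by a sublinear function of the distance. For a linear weight it fails. An antiferromagnetic pair interaction of arbitrarily fast decay whose only ground state is the Thue-Morse measure is constructed.
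\end{abstract}

\section{Introduction}
This article is about the order present in ground states of classical lattice systems. Let $A$ be a finite set, $|A|\geq2$, let $X=A^{\Z^d}$, and let $(T^nx)(m)=x(m+n)$. An interaction is described by its energy per site $f\in C(X)$. A {\em ground state} of $f$ is a $T$-invariant Borel probability measure that minimizes $\int f\,d\mu$; the minimum is denoted by $e(f)$.\footnote{Functions that have the same integral with respect to every invariant measure will not be distinguished.} We call $f$ {\em local} if it depends on finitely many coordinates.

We realize $A$ as an affinely independent subset of a Euclidean space $V$. For instance, $A=\{\pm1\}\subset\R$ for Ising spins, $A=\{0,1\}\subset\R$ for a lattice gas, and in general $A$ can be the standard basis of $\R^A$. A {\em pair term} is a function
\begin{equation}\label{pair}
x\mapsto\langle x(0),Jx(n)\rangle,\qquad n\in\Z^d,\quad J\in{\rm End}(V).
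\end{equation}
We write $|n|=|n_1|+\ldots+|n_d|$. A {\em weight} is a nondecreasing function $\omega:[0,\infty)\to[1,\infty)$, and it is {\em sublinear} if $\liminf_{r\to\infty}\omega(r)/r=0$.

Let $E$ be a Banach space of interactions, that is, a Banach space with a bounded linear map (the energy per site) into $C(X)$. We call $E$ {\em admissible} if
\begin{itemize}
\item[(E1)] the local elements are dense in $E$;
\item[(E2)] each pair term (\ref{pair}) belongs to $E$ and has norm at most $C\|J\|\omega(|n|)$, where $C$ is a constant and $\omega$ is a sublinear weight.
\end{itemize}
A property is {\em generic} if it holds on a dense $G_\delta$ subset of $E$.

If $\omega$ is sublinear and $F(k)\geq1/k$, then the space of many-body interactions $(\Phi_\Lambda)$ with the norm
$$\sum_{\Lambda\ni0}\|\Phi_\Lambda\|_\infty\,F(|\Lambda|)\,\omega({\rm diam}\,\Lambda)$$
is admissible. With $\omega=1$, this covers the usual spaces $B_n$, where $F(k)=k^{n-1}$, and $B_{\lambda,\rm exp}$, where $F(k)=e^{\lambda k}$. Admissible spaces can also be much smaller, such as the space $E_\omega$ of Ising pair interactions
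\begin{equation}\label{ising}
\sum_{n\neq0}J(n)x(0)x(n),\qquad \|J\|=\sum_{n\neq0}|J(n)|\,\omega(|n|)<\infty.
\end{equation}

The question of what a typical ground state looks like is a form of the crystal problem. In $C(X)$, or in $B_0$, the answer is known. Morris \cite{Mo} proved that generic ground states have every generic property of invariant measures. Van Enter and Mi\k{e}kisz \cite{EM} deduced that they are weakly mixing with singular spectrum, so they are turbulent crystals in the sense of Ruelle \cite{Ru}. However, Gibbs measures are not defined for general elements of $B_0$, and Morris' theorem fails in the smaller spaces, where a constant configuration can be the only ground state on an open set. For summable two-body interactions, it was shown in \cite{Mi}, \cite{MR}, \cite{Ra} that, constant configurations aside, generic ground states are non-periodic and non-mixing and have zero entropy. Israel \cite{Is} showed that phase coexistence is exceptional in spaces of long-range interactions. At the other extreme, generic Lipschitz functions in dimension one have periodic ground states \cite{Co}.

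In \cite[Section 4]{EM}, van Enter and Mi\k{e}kisz state their suspicion that point spectrum is generically absent in the smaller spaces too. They leave open whether quasicrystalline order can be stable there. As they observe, the countably many periods can be excluded one at a time, but there are uncountably many quasicrystalline spectra.

We settle this problem. Our main result, Proposition~\ref{main}, says that {\em in every admissible space, in every dimension, a generic interaction has exactly one ground state, and every nonzero translation acts on it as a weakly mixing and rigid automorphism}. In particular, neither periodic nor quasiperiodic order is stable. For $E_\omega$, the conclusion holds if and only if $\omega$ is sublinear. In dimension one it also holds for generic couplings $J(n)=o(n^{-s})$ with $1<s<2$, and it fails for $s>2$.

Pair interactions present two additional difficulties. First, their energy depends only on the pair correlations, and different states can have the same pair correlations. Thus the classical argument for generic uniqueness \cite{GM}, based on Mazur's theorem, shows only that all the ground states are homometric. We have not found generic uniqueness for $E_\omega$ in the literature. Second, eigenvalues need not show up in the diffraction, as the Thue-Morse system demonstrates \cite{EM0}. This can happen for pair interactions: we show that the Thue-Morse measure is the unique ground state of one. The Hamiltonian known for it so far is a four-body one \cite{GMRE}, \cite{Mi2}.

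The article is organized as follows. Section~\ref{s2} contains a criterion for weak mixing that involves only pair correlations. Section~\ref{s3} is the main step. There we construct quadratic forms on finite abelian groups all of whose minimizers nearly satisfy the criterion and have nearly the same local statistics. In Section~\ref{s4} we show that interactions with only periodic ground states are dense, and that the finite constructions can be imposed on them by small pair couplings. The genericity results are proved in Section~\ref{s5}, and Section~\ref{s6} treats the Thue-Morse measure.

All the results concern translation-invariant states at zero temperature. They say nothing about stability under finite-range perturbations, and they leave the exponent $s=2$ undecided. For background on ergodic and spectral theory, see \cite{Gl}, \cite{Qu}.

\section{Pair correlations and absence of eigenvalues}\label{s2}
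For an invariant measure $\mu$, put
$$\delta_\mu(n)=\mu\{x:\ x(n)\neq x(0)\},\qquad n\in\Z^d.$$
The function $\delta_\mu$ is even and subadditive. For each $\phi\in L^2(\mu)$,
\begin{equation}\label{cont}
\|\phi\circ T^n-\phi\|_2\to0\quad\mbox{as}\quad\delta_\mu(n)\to0.
\end{equation}
Indeed, this is clear for local $\phi$, and such functions are dense.

Given $\eps\in\{1,\frac12,\frac13,\ldots\}$, $v\in\Z^d\setminus\{0\}$ and $n\in\Z^d$, consider the following conditions:
\begin{itemize}
\item[(R)] $\delta_\mu(\ell v)<\eps$ for some integer $\ell>1/\eps$;
\item[(D)] $\delta_\mu(n+\ell v)<\eps$ for some $\ell\in\Z$;
\item[(S)] there are $k\geq1$ and $q_1,\ldots,q_k\in\Z^d$ with $q_1+\ldots+q_k=v$ such that $\delta_\mu(\ell q_j)<\eps$ for all $1\leq j\leq k$ and $1\leq\ell\leq k/\eps$.
\end{itemize}
Condition (S) excludes all eigenvalues at once. It is modelled on the classical proof that the group of measurable integer-valued functions on $[0,1]$ has no nontrivial continuous character.\footnote{For related uses of rigidity times, see \cite{FK}.}

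\begin{Prop}\label{crit}
Assume that $\mu$ is ergodic and satisfies {\rm (R)}, {\rm (D)} and {\rm (S)} for all $\eps$, $v$, $n$. Then each $T^v$, $v\neq0$, is weakly mixing and rigid. Moreover, the spectrum of the $\Z^d$-action on the orthocomplement of the constants is singular continuous.
\end{Prop}
\begin{proof}
Rigidity follows from (R) and (\ref{cont}). By the Riemann-Lebesgue lemma, rigidity excludes an absolutely continuous component.

Let $\phi$ be an eigenfunction of some $T^v$, $v\neq 0$, with $\|\phi\|_2=1$. By (D) and (\ref{cont}), each $\phi\circ T^{-n}$ is a limit of functions $\phi\circ T^{\ell v}$, and these are multiples of $\phi$. Hence $\phi\circ T^n=\chi(n)\phi$ for a character $\chi$ of $\Z^d$.

If $\eps$ is small enough, then $\delta_\mu(q)<\eps$ implies $|\chi(q)-1|<1$. If $|z|=1$ and $|z^\ell-1|<1$ for $\ell=1,\ldots,K$, then $|\arg z|<\pi/(3K)$, by induction on $K$. Apply (S) to any $v'\neq0$. We get $|\arg\chi(q_j)|<\pi\eps/(3k)$ for every $j$, whence $|\arg\chi(v')|<\pi\eps/3$. Thus $\chi=1$, and $\phi$ is constant by ergodicity.
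\end{proof}

\section{Finite models and their refinements}\label{s3}
A {\em model} is a pair $(H,W)$, where $H$ is a finite abelian group and $W\subset A^H$ is nonempty and translation-invariant. We write $\E$ for the average over a finite set and give $V^H$ the norm $\|y\|^2=\E_h|y(h)|^2$. A {\em pair functional} is a translation-invariant real quadratic form on $V^H$. Equivalently, it is a function
\begin{equation}\label{form}
K(y)=\E_h\sum_{g\in H}\langle y(h),J(g)y(h+g)\rangle,\qquad J(g)\in{\rm End}(V).
\end{equation}
The set of minimizers in $W$ of a pair functional is called a {\em face} of $W$. We use two observations repeatedly.
\begin{itemize}
\item A face of a face is a face. To see this, use $K+\eta K'$ with $\eta>0$ small.
\item If a translation-invariant linear subspace meets $W$, then the intersection is a face. To see this, use the squared distance to the subspace.
\end{itemize}

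Given a finite abelian group $Z$, let $W^Z$ be the set of $y\in A^{H\times Z}$ all of whose {\em rows} $y(\cdot,z)$ belong to $W$. A face of some $W^Z$ is called a {\em refinement} of $W$. If $W_1$ is the face of $W^Z$ given by $K$, then $W_1^{Z'}$ is the face of $W^{Z\times Z'}$ given by $\E_{z'}K(y(\cdot,z'))$. Hence a refinement of a refinement is a refinement.

For $y\in W^Z$, let $p_y$ be the distribution on $W$ of $y(h+\cdot,z)$, where $(h,z)$ is uniform in $H\times Z$. For $g\in H\times Z$, let $\delta_y(g)$ be the proportion of those $g'$ for which $y(g'+g)\neq y(g')$.

\begin{Lemma}\label{norm}
Every model has a refinement whose elements $w$ have the same mean and, for each character $\xi$, the same matrix $\widehat w(\xi)\widehat w(\xi)^*$.
\end{Lemma}
\begin{proof}
The arrays $C_w=(\E_h\,w(h)\otimes w(h+g))_{g\in H}$, $w\in W$, span a polytope, and linear functionals of $C_w$ are pair functionals. A vertex of this polytope gives a face on which $C_w$ is constant. Taking Fourier transforms, we see that $\widehat w(\xi)\widehat w(\xi)^*$ is constant on this face $W_1$.

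In particular, the means of the elements of $W_1$ agree up to sign. If two different means occur, then $W_1^{\Z_2}$ has elements of mean zero. They form a face, and we apply the first step to that face.
\end{proof}

\begin{Prop}\label{design}
Let $(H,W)$ be a model and $\eps>0$. There exist a refinement $W'\subset W^Z$, a probability measure $p$ on $W$, and homomorphisms $\iota_1,\ldots,\iota_k:H\to H\times Z$ with $\sum_j\iota_j(h)=(h,0)$, such that every $y\in W'$ satisfies
\begin{itemize}
\item[(i)] $|p_y(B)-p(B)|\leq\eps$ for all $B\subset W$;
\item[(ii)] $\delta_y(\iota_j(h))\leq\eps$ for all $h\in H$ and $1\leq j\leq k$.
\end{itemize}
\end{Prop}

The proof has three steps. We first force each layer of $y$ to be an element of $W$ laid along one of $k$ directions. A divisibility obstruction then forces each direction to be used rarely. Finally, we force all the elements of $W$ to be used almost equally often.\footnote{The first step is a version of the fact that a Boolean function of degree one depends on one variable, cf.\ \cite{FKN}. The third uses a Sidon set, as is common in the reconstruction of a set from its differences.}

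\begin{proof}
Suppose that the assertion holds for a refinement $W_1$ of $W$, with a measure $p_1$. Then it holds for $W$: restrict the $\iota_j$ to $H$ and put $p=\sum_{w\in W_1}p_1(w)p_w$. We may therefore assume that $W$ itself has the properties in Lemma~\ref{norm}.

Let $c$ be the common mean. If $c\in A$, then $W$ consists of one constant, and we take $Z=0$, $k=1$. Otherwise no element of $W$ is constant, and some barycentric coordinate $\rho$ of $c$ with respect to $A$ satisfies
\begin{equation}\label{rho}
0<\rho<1,\qquad |H|\rho\in\Z.
\end{equation}
The number $\sigma=\|w-c\|>0$ does not depend on $w\in W$. Write $W=\{w_0,\ldots,w_{m-1}\}$, where $m=|W|\geq2$.

For $a\neq b$ we have $\widehat w_b(\xi)=\lambda_{ab}(\xi)\widehat w_a(\xi)$ with $|\lambda_{ab}(\xi)|=1$; we put $\lambda_{ab}(\xi)=1$ where the transforms vanish. The Fourier multiplier $\lambda_{ab}$ defines an orthogonal operator $U_{ab}$ of $V^H$ that commutes with translations. It satisfies
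\begin{equation}\label{U}
U_{ab}(w_a-c)=w_b-c,\qquad U_{ab}(w-c)\neq w-c\quad\mbox{for all }w\in W.
\end{equation}
The second property holds because all the $\widehat w$ have the same support and $\lambda_{ab}(\xi)\neq1$ for some nontrivial $\xi$ in it.

Choose integers $P>\max(2^m,1/\eps)$ and $k\geq2$ with
$$P\equiv1\ \ {\rm mod}\ |H|,\qquad (1-1/P)^{k-1}\leq\eps.$$
Put $Y=\Z_P\times\Z_m$ and $G=H^k\times Y^{k-1}$. We write the points of $G$ as $(u,t)$, where $u=(u_1,\ldots,u_k)$, $t=(t_1,\ldots,t_{k-1})$ and $t_i=(\alpha_i,a_i)$ with $0\leq a_i<m$. The diagonal of $H^k$ is a direct summand of $G$. We identify it with $H$, so that $G=H\times Z$, and we let $\iota_j$ be the inclusion of the $j$th factor of $H^k$. Then $W^Z$ consists of those $y$ for which
$$h\mapsto y(u_1+h,\ldots,u_k+h,t)$$
belongs to $W$ for all $(u,t)$.

We will pass to smaller and smaller faces of $W^Z$, all containing the following element $y_*$. Fix a map $\tau:\Z_P\setminus\{0\}\to H$ that takes all values equally often. Given $t$, put $\beta_i=\alpha_i-2^{a_i}\in\Z_P$. Let $j$ be the least index with $\beta_j=0$; if there is none, let $j=k$ and $a_k=0$. Set
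\begin{equation}\label{witness}
y_*(u,t)=w_{a_j}\Big(u_j+\sum_{i<j}\tau(\beta_i)\Big).
\end{equation}

\medskip\noindent{\em Step 1.} Restrict to the invariant subspace of functions of the form
$$y(u,t)=c(t)+\sum_{j=1}^kz_j(t)(u_j),\qquad c(t)\in V,\quad z_j(t)\in V^H\mbox{ of mean zero}.$$
The $z_j$ are linear functions of $y$. An invariant quadratic form on this subspace extends, by orthogonal projection, to a pair functional.

Let $y\in W^Z$ lie in the subspace. Averaging over the diagonal gives $c(t)=c$. We claim that for each $t$ exactly one $z_j(t)$ is nonzero. At least one is, since the rows are not constant. If $z_i(t)$ and $z_j(t)$ were both nonzero, then by varying $u_i$ and $u_j$ we would find $b_{11},b_{12},b_{21},b_{22}\in A$ with
$$b_{11}+b_{22}=b_{12}+b_{21},\qquad b_{11}\notin\{b_{12},b_{21}\}.$$
This contradicts affine independence.

The index $j=j(t)$ with $z_j(t)\neq0$ will be called the {\em type} of $t$. Thus
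\begin{equation}\label{type}
y(u,t)=w^t(u_{j(t)}),\qquad z_{j(t)}(t)=w^t-c,\qquad\mbox{where }w^t\in W.
\end{equation}
The proportion of points $t$ of type $j$ equals $\theta_j=\sigma^{-2}\E_t\|z_j(t)\|^2$, so it is a pair functional of $y$.

\medskip\noindent{\em Step 2.} Impose the following invariant linear conditions:
\begin{itemize}
\item[(a)] $z_j(t)$ does not depend on the $t_i$ with $i>j$;
\item[(b)] if $i<j$, then the sum of $z_j(t)$ over $\alpha_i\in\Z_P$, with the other coordinates fixed, is zero.
\end{itemize}
Clearly $y_*$ satisfies (a). It also satisfies (b). Indeed, as $\alpha_i$ varies, either $z_j$ vanishes throughout, or it vanishes once and otherwise runs equally often over all the translates of $w_{a_j}-c$.

Let $y$ belong to the resulting face, and let $i<k$. By (a), whether $j(t)\geq i$ depends only on $(t_1,\ldots,t_{i-1})$. Call such a prefix {\em free} if $j(t)\geq i$. For a free prefix, let $S\subset Y$ be the set of $t_i$ that give type $i$; by (a), it is well defined. We claim that
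\begin{equation}\label{atleast}
|S|\geq m.
\end{equation}
Fix $a_i$ and the coordinates $t_{i+1},\ldots,t_{k-1}$, and let $\alpha_i$ vary. Suppose that $N_j$ of these $P$ points have type $j$, where $j>i$. By (b), the sum of the corresponding $N_j$ letters $w^t(0)$ is $N_jc$. By affine independence, the letter with barycentric coordinate $\rho$ occurs $N_j\rho$ times among them, so $N_j\rho\in\Z$. On the other hand, $P\rho\notin\Z$ by (\ref{rho}). Hence $\sum_{j>i}N_j\neq P$, and one of the $P$ points has type $i$. As this holds for every $a_i$, we get (\ref{atleast}).

It follows that
$$\theta_i\geq\frac1P(1-\theta_1-\ldots-\theta_{i-1}),\qquad 1\leq i<k.$$
For $y_*$, all these inequalities are equalities. Minimize successively $\theta_1,\ldots,\theta_{k-1}$. We obtain a face that contains $y_*$, on which $|S|=m$ for every free prefix and
\begin{equation}\label{theta}
\theta_i=\frac1P\Big(1-\frac1P\Big)^{i-1}\leq\eps\quad(i<k),\qquad\theta_k=\Big(1-\frac1P\Big)^{k-1}\leq\eps.
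\end{equation}

\medskip\noindent{\em Step 3.} Put $s_a=(2^a,a)\in Y$ for $0\leq a<m$. Since $P>2^m$, the differences $s_b-s_a$, $a\neq b$, are nonzero and pairwise distinct. Let $s_a^i\in Y^{k-1}$ have $s_a$ in the $i$th place and zeros elsewhere. For $i<k$, consider the pair functional
$$K_i(y)=\E_t\sum_{a\neq b}\big\langle U_{ab}z_i(t),\,z_i(t+s_b^i-s_a^i)\big\rangle.$$
On the face from Step 2, a point $t$ of type $i$ has exactly $m-1$ other points of type $i$ that differ from it only in $t_i$. Hence at most $m-1$ terms of the inner sum are nonzero, and each of them is at most $\sigma^2$. Thus $K_i(y)\leq(m-1)\sigma^2\theta_i$.

For $y_*$ equality holds, by (\ref{U}) and (\ref{witness}): we have $S=\{s_0,\ldots,s_{m-1}\}$, and the corresponding $w^t$ are $w_0,\ldots,w_{m-1}$ translated by one and the same element of $H$. Let $W'$ be the face on which $K_1+\ldots+K_{k-1}$ is maximal.

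If $y\in W'$, then equality holds for every $i$. So whenever two distinct points $t,t'$ of type $i$ differ only in the $i$th coordinate, we have $w^{t'}-c=U_{ab}(w^t-c)$ for some $a\neq b$. By (\ref{U}), $w^{t'}\neq w^t$. Since $|S|=m=|W|$, the element $w^t$ runs exactly once over $W$ as $t_i$ runs over $S$.

Consequently, conditionally on $j(t)<k$, the row $h\mapsto w^t(u_{j(t)}+h)$ is uniformly distributed on $W$. As $\theta_k\leq\eps$, this gives (i) with $p$ uniform. By (\ref{type}), translation by $\iota_j(h)$ changes $y$ only where $j(t)=j$. Hence (ii) follows from (\ref{theta}).
\end{proof}

\section{Periodic ground states and their modulations}\label{s4}
From now on $E$ is an admissible space. Let $e_1,\ldots,e_d$ be the standard basis of $\Z^d$, and put $D_n(x)=|x(n)-x(0)|^2$. This function has the same integrals as $2|x(0)|^2-2\langle x(0),x(n)\rangle$, so it is a combination of pair terms. Moreover, $\int D_n\,d\mu\geq c_A\delta_\mu(n)$ for a constant $c_A>0$.

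Let $H=\Z^d/L\Z^d$, and regard $A^H$ as the set of $L\Z^d$-periodic points of $X$. A local function $g$ is called {\em crystalline}, with model $(H,W)$, if its ground states are exactly the invariant measures carried by $W\subset A^H$. If all the ground states of a local $g$ are carried by $A^H$, then $g$ is crystalline: take for $W$ the set of points of $A^H$ of least mean energy.

\begin{Lemma}\label{period}
For every local $f$ there is $C>0$ such that
$$f+\frac CL\sum_{i=1}^dD_{Le_i}$$
is crystalline for all large $L$. In particular, $f$ can be made crystalline by adding a finite combination of pair terms of arbitrarily small norm in $E$.
\end{Lemma}
\begin{proof}
We may assume that $f$ depends on the coordinates in $[0,R]^d$. Let $L>R$ and $Q=[0,L)^d\cap\Z^d$. For $x\in X$, let $x^L$ be the $L\Z^d$-periodic point that agrees with $x$ on $Q$. Given an invariant $\mu$, let $\nu$ be the law of $T^mx^L$, where $x$ has law $\mu$ and $m\in Q$ is uniform and independent of $x$. Then $\nu$ is invariant and $\int D_{Le_i}\,d\nu=0$.

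For $n\in[0,2L)^d$ we have $\mu\{x^L(n)\neq x(n)\}\leq\sum_i\delta_\mu(Le_i)$. Also, $f(T^mx^L)=f(T^mx)$ unless $m+[0,R]^d$ leaves $Q$, which happens for a proportion at most $dR/L$ of the $m\in Q$. Therefore
$$\int f\,d\nu\leq\int f\,d\mu+\frac{C_0}L\sum_i\int D_{Le_i}\,d\mu,\qquad C_0=\frac{2dR(R+1)^d\|f\|_\infty}{c_A}.$$
Take $C>C_0$. If $\mu$ is a ground state of the perturbed function, comparison with $\nu$ gives $\int D_{Le_i}\,d\mu=0$ for all $i$. So $\mu$ is carried by $A^H$. Finally, the norm of the perturbation is $O(\omega(L)/L)$, by (E2).
\end{proof}

We now realize a refinement inside $\Z^d$. We place a prescribed block at a scale $N$ much larger than the period and read it off from the correlations along multiples of $N$. This is the device of stabilizing subsequences used in \cite{ALR}, \cite{AKL}, except that here the block has to be enforced by the energy. That is possible because domain walls at distance $N$ cost only $O(1/N)$ per site, as in the instability results of \cite{En}, \cite{So}.

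Let $Z=\Z_{b_1}\times\ldots\times\Z_{b_r}$ and $\Gamma=\Z^d\times\Z^r$. By means of the natural surjection $\Gamma\to H\times Z$, we regard $A^{H\times Z}$ as a set of periodic points of $A^\Gamma$.

\begin{Prop}\label{transfer}
Let $g$ be crystalline with model $(H,W)$, let $W'\subset W^Z$ be a refinement, and let $v\in\Z^d\setminus\{0\}$. There exist a sequence $(\psi_M)$ of finite combinations of pair terms, with $\|\psi_M\|_E\to0$, and homomorphisms $\pi_M:\Gamma\to\Z^d$, with
$$\pi_M(n,0)=n,\qquad\pi_M(0,t)\in\Z v,$$
that have the following property. If $\mu_M$ is any ground state of $g+\psi_M$ and $\widetilde\mu_M$ is the law of $x\circ\pi_M\in A^\Gamma$ under $\mu_M$, then every limit point of $(\widetilde\mu_M)$ is a $\Gamma$-invariant measure carried by $W'$.
\end{Prop}
\begin{proof}
After permuting the coordinates and changing the sign of $v$, we may assume that $v_1>0$. Let $W'$ be the set of minimizers of $K$ in $W^Z$. By (\ref{form}), there is a finite combination $\kappa$ of pair terms on $A^\Gamma$ whose average over the orbit of each $y\in A^{H\times Z}$ is $K(y)$. Put
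$$\Delta(y)=\sum_{j=1}^r|y(0,b_je'_j)-y(0,0)|^2,$$
where $(e_j')$ is the standard basis of $\Z^r$.

Let $M$ tend to infinity through multiples of $b_1\cdots b_r$, and let $N=N(M)$ be a positive multiple of $LM^2$. Define
$$\pi_M(n,t)=n+N(t_1M+\ldots+t_rM^r)v,\qquad\psi_M(x)=\frac MN\big(\kappa+\sqrt M\Delta\big)(x\circ\pi_M).$$
By (E2), $\|\psi_M\|_E\leq C_M\omega(C_MN)/N$, where $C_M$ does not depend on $N$. Since $\omega$ is nondecreasing and sublinear, we can choose $N$ so that $\|\psi_M\|_E\leq1/M$. The implied constants below depend on neither $M$ nor $N$.

Fix $y_*\in W'$ and define a periodic point $x_*\in X$ by
$$x_*(n)=y_*(n,\zeta(n)),\qquad\zeta_j(n)=\Big\lfloor\frac{n_1}{v_1NM^j}\Big\rfloor\ {\rm mod}\ b_j.$$
Let $\nu$ be the invariant measure on the orbit of $x_*$. On each slab
$$\ell v_1N\leq n_1<(\ell+1)v_1N,$$
the function $\zeta$ is constant, so $x_*$ agrees there with an element of $W$. The width of a slab is a multiple of $L$, whence
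\begin{equation}\label{wall}
\int g\,d\nu\leq e(g)+O(1/N).
\end{equation}
On that slab, $\zeta_j$ is the $j$th digit of $\ell$ in base $M$, reduced modulo $b_j$. It follows that $(n\ {\rm mod}\ L,\zeta(n))$ is equidistributed in $H\times Z$.

Fix $\gamma=(m,t)\in\Gamma$. Adding $\pi_M\gamma$ to $n$ increases $n_1/(v_1NM^j)$ by $t_j$, plus a multiple of $M$, plus $O(1/M)$. Moreover, $\pi_M\gamma\equiv m$ modulo $L\Z^d$. Hence
$$x_*(n+\pi_M\gamma)=y_*\big((n,\zeta(n))+\gamma\big)$$
outside a set of $n$ of density $O(1/M)$. Applying this to the finitely many $\gamma$ that occur in $\kappa$ and $\Delta$, we get
\begin{equation}\label{test}
\int\kappa(x\circ\pi_M)\,d\nu=K(y_*)+O(1/M),\qquad\int\Delta(x\circ\pi_M)\,d\nu=O(1/M).
\end{equation}
Compare the energy of $\mu_M$ with that of $\nu$ and multiply by $N/M$. By (\ref{wall}) and (\ref{test}),
\begin{equation}\label{key}
\frac NM\Big(\int g\,d\mu_M-e(g)\Big)+\sqrt M\int\Delta\,d\widetilde\mu_M+\int\kappa\,d\widetilde\mu_M\leq K(y_*)+O(M^{-1/2}).
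\end{equation}
The first two terms are nonnegative, $\kappa$ is bounded, and $N/M\to\infty$.

Let $\widetilde\mu$ be a limit point. It is $\Gamma$-invariant, as each $\widetilde\mu_M$ is. By (\ref{key}), its marginal on $\Z^d\times\{0\}$ is a ground state of $g$. By invariance, all the rows therefore belong to $W$ almost surely. By (\ref{key}) again, $\int\Delta\,d\widetilde\mu=0$, so $\widetilde\mu$ is carried by $W^Z$. Finally,
$$\int K\,d\widetilde\mu=\int\kappa\,d\widetilde\mu\leq K(y_*)=\min_{W^Z}K,$$
and hence $\widetilde\mu$ is carried by $W'$.
\end{proof}

\section{Ground states of generic interactions}\label{s5}
We allow an additional fixed local term $f_0$, such as an external field. It need not belong to $E$.

\begin{Prop}\label{main}
Let $E$ be an admissible space and let $f_0$ be local. For a generic $f\in E$, the function $f_0+f$ has exactly one ground state $\mu$, and each $T^v$, $v\neq0$, is weakly mixing and rigid on $(X,\mu)$. Either $\mu$ is concentrated on a constant configuration, or it is nonatomic and the spectrum on the orthocomplement of the constants is singular continuous.
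\end{Prop}
\begin{proof}
Let $\mathcal G(f)$ be the set of ground states of $f_0+f$. If $f_i\to f$ in $E$, then every limit point of measures $\mu_i\in\mathcal G(f_i)$ lies in $\mathcal G(f)$. Hence $\{f:\mathcal G(f)\subset\mathcal U\}$ is open whenever $\mathcal U$ is a weakly open set of invariant measures.

Let $O_R(\eps,v)$, $O_D(\eps,v,n)$ and $O_S(\eps,v)$ be the sets of those $f$ for which all $\mu\in\mathcal G(f)$ satisfy (R), (D) and (S) respectively, with the same $\ell$, or the same $q_1,\ldots,q_k$. For a cylinder set $B$, let $O_U(\eps,B)$ be the set of those $f$ for which there is $a\in\R$ with $|\mu(B)-a|<\eps$ for all $\mu\in\mathcal G(f)$. These are countably many open sets. We show that they are dense.

By (E1) and Lemma~\ref{period}, the $f$ for which $g=f_0+f$ is crystalline are dense in $E$. Fix such an $f$, with model $(H,W)$. It belongs to $O_R(\eps,v)$, since $\delta_\mu(\ell v)=0$ when $L$ divides $\ell$. It remains to approximate $f$ by elements of the other sets.

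Take $Z=H$, so that $\Gamma=\Z^d\times\Z^d$. Let $W'$ consist of the functions $y(h,z)=w(h+z)$, $w\in W$. This is the intersection of $W^Z$ with an invariant subspace, hence a refinement. Translation by $(n,-n)$ fixes every element of $W'$. By Proposition~\ref{transfer},
$$\sup_{\mu\in\mathcal G(f+\psi_M)}\delta_\mu\big(\pi_M(n,-n)\big)\to0.$$
Since $\pi_M(n,-n)\in n+\Z v$, we have $f+\psi_M\in O_D(\eps,v,n)$ for large $M$.

Next, take $W'$, $p$ and $\iota_1,\ldots,\iota_k$ from Proposition~\ref{design}, applied with $\eps/2$. Choose $\gamma_j\in\Gamma$ projecting to $\iota_j(v\ {\rm mod}\ L)$ in such a way that $\sum_j\gamma_j=(v,0)$. Every invariant measure $\widetilde\mu$ on $W'$ is a convex combination of uniform measures on orbits. Therefore (i) and (ii) give
$$\big|\widetilde\mu\{y:y(\cdot,0)\in B\}-p(B\cap W)\big|\leq\eps/2,\qquad\widetilde\mu\{y:y(\ell\gamma_j)\neq y(0)\}\leq\eps/2$$
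for all $j$ and $\ell$. Apply Proposition~\ref{transfer} to this $W'$ and put $q_j=\pi_M\gamma_j$, so that $\sum_jq_j=v$. If $M$ is large, then every $\mu\in\mathcal G(f+\psi_M)$ satisfies
$$|\mu(B)-p(B\cap W)|<\eps,\qquad\delta_\mu(\ell q_j)<\eps\quad(j\leq k,\ 1\leq\ell\leq k/\eps).$$
Thus $f+\psi_M\in O_U(\eps,B)\cap O_S(\eps,v)$.

By Baire's theorem, a generic $f$ lies in all these sets. It then has exactly one ground state $\mu$. This measure is ergodic, because almost all ergodic components of a ground state are ground states. So Proposition~\ref{crit} applies. Finally, a weakly mixing measure with an atom is concentrated on a fixed point.
\end{proof}

\begin{Cor}
In an admissible space, the interactions that have a ground state with a nonconstant eigenfunction form a meagre set. In particular, this holds in all the spaces $B_n$ and $B_{\lambda,\rm exp}$.
\end{Cor}

In the absence of an external field, the constant alternative cannot occur for Ising pair interactions, and the condition on the weight is exact.

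\begin{Prop}\label{sharp}
Let $\omega$ be a weight and let $E_\omega$ be the space~(\ref{ising}).
\begin{itemize}
\item[(i)] If $\omega$ is sublinear, then a generic element of $E_\omega$ has a unique ground state. It is nonatomic, weakly mixing, rigid, and invariant under the spin flip and under $n\mapsto-n$. Its diffraction measure is singular continuous.
\item[(ii)] Otherwise, $E_\omega$ contains a nonempty open set of interactions with two ergodic ground states, and a nonempty open set of interactions whose only ground state is the chessboard measure.
\end{itemize}
\end{Prop}
\begin{proof}
(i) Apply Proposition~\ref{main} with $f_0=0$. Both symmetries preserve the energy, so they preserve the unique ground state. Hence that state is not a point mass, and $x(0)$ has mean zero. The diffraction measure is the spectral measure of $x(0)$.

(ii) In this case, $\sum_n|n||J(n)|\leq C\|J\|$. We have
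$$\int x(0)x(n)\,d\mu=1-2\delta_\mu(n),\qquad\delta_\mu(n)\leq|n|\sum_i\delta_\mu(e_i).$$
So, for the interaction $-\sum_ix(0)x(e_i)+\sum_nJ(n)x(0)x(n)$, the energy of $\mu$ exceeds that of a constant configuration by at least
$$2(1-C\|J\|)\sum_i\delta_\mu(e_i).$$
If $\|J\|<1/C$, the ergodic ground states are therefore the two constant configurations. For perturbations of $+\sum_ix(0)x(e_i)$, repeat the argument with the subadditive function $\mu\{x(n)\neq(-1)^{|n|}x(0)\}$ in place of $\delta_\mu(n)$.
\end{proof}

\begin{Remark}\em
For $d=1$, the ground state in (i) is isomorphic to its inverse. A generic automorphism is disjoint from its inverse \cite{dJ}. Thus generic ground states of pair interactions do not share all the properties of generic automorphisms.
\end{Remark}

In dimension one we can also treat a pointwise decay condition, although the corresponding space does not satisfy (E2).

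\begin{Prop}
Let $d=1$ and $s>1$. Consider the space of interactions $\sum_{n\geq1}J(n)x(0)x(n)$ with $n^sJ(n)\to0$, normed by $\sup_nn^s|J(n)|$. In this space, the conclusion of Proposition~\ref{sharp}\,(i) holds if $s<2$, and that of Proposition~\ref{sharp}\,(ii) holds if $s>2$.
\end{Prop}
\begin{proof}
If $s>2$, then $\sum n|J(n)|\leq C\|J\|$, and the preceding proof applies. Let $s<2$. Condition (E1) holds. Condition (E2) was used only to make the perturbations in Lemma~\ref{period} and Proposition~\ref{transfer} small, so it suffices to modify these.

In dimension one, every local $f$ has a ground state carried by a periodic orbit \cite{RS}; let $L$ be its period. For any $\eta>0$, the function $g=f+\eta D_L$ has $e(g)=e(f)$. Hence
\begin{equation}\label{gap}
4\eta\,\delta_\mu(L)\leq\int g\,d\mu-e(g)
\end{equation}
for every invariant $\mu$, and $g$ is crystalline. Such functions $g$ are dense, so this replaces Lemma~\ref{period}.

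For such a $g$, replace each term $x(0)x(q)$ of $\psi_M$ by the average of $x(0)x(q+\ell L)$ over $0\leq\ell<N/M^2$, and call the result $\psi_M'$. Its couplings are $O(M^{7/2}N^{-2})$ and its range is at most $C_MN$. Thus $\|\psi_M'\|\leq C'_MN^{s-2}$, which is at most $1/M$ when $N$ is large. By (\ref{gap}) and subadditivity, every invariant $\mu$ satisfies
$$\Big|\int(\psi_M'-\psi_M)\,d\mu\Big|\leq C\,\frac{M^{3/2}}N\cdot\frac N{M^2}\,\delta_\mu(L)\leq\frac12\Big(\int g\,d\mu-e(g)\Big)$$
for large $M$. Apply this to $\nu$ and to a ground state of $g+\psi'_M$. We obtain (\ref{key}) with its first term halved, and the rest of the proof is unchanged.
\end{proof}

\section{The Thue-Morse measure as a ground state of a pair interaction}\label{s6}
Let $X=\{\pm1\}^{\Z}$, and let $\varrho$ be the substitution $a\mapsto a\,(-a)$, so that
$$(\varrho x)(2n)=x(n)=-(\varrho x)(2n+1).$$
The Thue-Morse subshift generated by $\varrho$ is uniquely ergodic \cite{Ke}. Its invariant measure $\mu_{TM}$ has singular continuous diffraction, while all roots of unity whose order is a power of $2$ are eigenvalues \cite{Qu}. We show that pair interactions can enforce this hidden order.\footnote{For Sturmian measures, whose spectrum is discrete, see \cite{EKM}.}

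\begin{Lemma}\label{tm}
An invariant measure is equal to $\mu_{TM}$ if and only if, almost surely,
\begin{equation}\label{odd}
\sum_{i=0}^{2j}x(n+i2^k)=\pm1\qquad\mbox{for all }n\in\Z,\ j\geq1,\ k\geq0.
\end{equation}
\end{Lemma}
\begin{proof}
Define $S$ by $S(0)=0$ and $S(n+1)-S(n)=x(n)$. The conditions with $k=0$ say that $|S(a)-S(b)|=1$ whenever $a-b$ is odd. If they hold and $S$ takes two different values on one parity class, then every value on the other class is the midpoint of these two. So the conditions with $k=0$ hold exactly when $S$ is constant on some parity class. This means that $x$ or $Tx$ belongs to $\varrho(X)$.

Moreover, $\varrho x$ satisfies the conditions with $k+1$ if and only if $x$ satisfies those with $k$. By induction, (\ref{odd}) holds if and only if, for each $k$, the sequence $x$ is a concatenation of the blocks $\pm\varrho^k(1)$. The points of the Thue-Morse subshift have this property. Conversely, by unique ergodicity, the frequency of any given word in $\pm\varrho^k(1)$ tends to the $\mu_{TM}$-measure of its cylinder. Hence $\mu_{TM}$ is the only invariant measure carried by such sequences.
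\end{proof}

\begin{Prop}
For every summable sequence $\eps_n>0$ there are couplings $0<J(n)\leq\eps_n$ such that $\mu_{TM}$ is the unique ground state of $\sum_{n\geq1}J(n)x(0)x(n)$.
\end{Prop}
\begin{proof}
Put
$$f(x)=\sum_{k\geq0,\,j\geq1}c_{kj}\Big(\Big(\sum_{i=0}^{2j}x(i2^k)\Big)^2-1\Big),\qquad c_{kj}=\frac{\min\{\eps_n:\ n\leq j2^{k+1}\}}{2^{k+j+1}(2j+1)^2}.$$
A sum of an odd number of signs is odd, so every term is nonnegative. By Lemma~\ref{tm}, $\int f\,d\mu=0$ if and only if $\mu=\mu_{TM}$.

Expanding the squares shows that $f$ has the same integrals as a constant plus $\sum_{n\geq1}J(n)x(0)x(n)$. Here $J(n)$ is the sum of $2c_{kj}(2j+1-n2^{-k})$ over those $k,j$ for which $2^k$ divides $n$ and $n\leq j2^{k+1}$. Hence
$$0<J(n)\leq\eps_n\sum_{k\geq0,\,j\geq1}2^{-k-j-1}=\eps_n.\qedhere$$
\end{proof}

\begin{Cor}
The Thue-Morse measure is the only invariant measure on $\{\pm1\}^{\Z}$ whose diffraction is the Thue-Morse Riesz product.
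\end{Cor}
\begin{proof}
The diffraction determines the integrals of all the $x(0)x(n)$, and hence the energy in the last proposition.
\end{proof}

\scriptsize
\begin{thebibliography}{99}
\bibitem{AKL} E. H. El Abdalaoui, S. Kasjan, M. Lema\'nczyk, {\em 0-1 sequences of the Thue-Morse type and Sarnak's conjecture}, Proc. Amer. Math. Soc. 144 (2016).
\bibitem{ALR} E. H. El Abdalaoui, M. Lema\'nczyk, T. de la Rue, {\em On spectral disjointness of powers for rank-one transformations and M\"obius orthogonality}, J. Funct. Anal. 266 (2014).
\bibitem{Co} G. Contreras, {\em Ground states are generically a periodic orbit}, Invent. Math. 205 (2016).
\bibitem{En} A. C. D. van Enter, {\em A note on the stability of phase diagrams in lattice systems}, Comm. Math. Phys. 79 (1981).
\bibitem{EKM} A. C. D. van Enter, H. Koivusalo, J. Mi\k{e}kisz, {\em Sturmian ground states in classical lattice-gas models}, J. Stat. Phys. 178 (2020).
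\bibitem{EM0} A. C. D. van Enter, J. Mi\k{e}kisz, {\em How should one define a (weak) crystal?}, J. Stat. Phys. 66 (1992).
\bibitem{EM} A. C. D. van Enter, J. Mi\k{e}kisz, {\em Typical ground states for large sets of interactions}, J. Stat. Phys. 181 (2020); arXiv:2009.02586.
\bibitem{FK} B. Fayad, A. Kanigowski, {\em Rigidity times for a weakly mixing dynamical system which are not rigidity times for any irrational rotation}, Ergodic Theory Dynam. Systems 35 (2015).
\bibitem{FKN} E. Friedgut, G. Kalai, A. Naor, {\em Boolean functions whose Fourier transform is concentrated on the first two levels}, Adv. in Appl. Math. 29 (2002).
\bibitem{GM} G. Gallavotti, S. Miracle-Sol\'e, {\em Statistical mechanics of lattice systems}, Comm. Math. Phys. 5 (1967).
\bibitem{GMRE} C. Gardner, J. Mi\k{e}kisz, C. Radin, A. C. D. van Enter, {\em Fractal symmetry in an Ising model}, J. Phys. A 22 (1989).
\bibitem{Gl} E. Glasner, {\em Ergodic Theory via Joinings}, Amer. Math. Soc., 2003.
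\bibitem{Is} R. B. Israel, {\em Generic triviality of phase diagrams in spaces of long-range interactions}, Comm. Math. Phys. 106 (1986).
\bibitem{dJ} A. del Junco, {\em Disjointness of measure-preserving transformations, minimal self-joinings and category}, in: Ergodic Theory and Dynamical Systems I, Birkh\"auser, 1981.
\bibitem{Ke} M. Keane, {\em Generalized Morse sequences}, Z. Wahrsch. Verw. Gebiete 10 (1968).
\bibitem{Mi} J. Mi\k{e}kisz, {\em How low temperature causes long-range order}, J. Phys. A 21 (1988).
\bibitem{Mi2} J. Mi\k{e}kisz, {\em Quasicrystal problem -- on rigidity of non-periodic structures from statistical mechanics point of view}, arXiv:2412.19594.
\bibitem{MR} J. Mi\k{e}kisz, C. Radin, {\em Why solids are not really crystalline}, Phys. Rev. B 39 (1989).
\bibitem{Mo} I. D. Morris, {\em Ergodic optimization for generic continuous functions}, Discrete Contin. Dyn. Syst. 27 (2010).
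\bibitem{Qu} M. Queff\'elec, {\em Substitution Dynamical Systems -- Spectral Analysis}, Lecture Notes in Math. 1294, 2nd ed., Springer, 2010.
\bibitem{Ra} C. Radin, {\em Ordering in lattice gases at low temperature}, J. Phys. A 22 (1989).
\bibitem{RS} C. Radin, L. S. Schulman, {\em Periodicity of classical ground states}, Phys. Rev. Lett. 51 (1983).
\bibitem{Ru} D. Ruelle, {\em Do turbulent crystals exist?}, Physica A 113 (1982).
\bibitem{So} A. D. Sokal, {\em More surprises in the general theory of lattice systems}, Comm. Math. Phys. 86 (1982).
\end{thebibliography}

\end{document}
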